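\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hd}{\operatorname{h}}
\newcommand{\tl}{\operatorname{t}}
\advance\evensidemargin-.5in
\advance\oddsidemargin-.5in
\advance\textwidth1in

\begin{document}
\title{Ghor algebras, cyclic contractions, and minimal paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beil described the relations, the center, and the simple modules of maximal dimension of a ghor algebra on a torus in terms of a cyclic contraction.
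We give a short, self-contained proof of this theorem.
The main step is a maximum principle: in a cancellative dimer quiver minimal paths can always be prolonged, and this forces the distance from a vertex to its translate to be the same at all vertices.
No zigzag paths, R-charges, or decompositions into columns and pillars are needed, and the ground field need not be uncountable.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$.
A finite quiver $Q$ embedded in the torus $T^2$ is a \textit{dimer quiver} if its faces are discs bounded by oriented cycles, the \textit{unit cycles}.\footnote{As usual, unit cycles have length at least $2$. This convention is explicit in \cite[Definition 1.1]{B2} and tacit in \cite{B}.}
Its \textit{dimer algebra} $A = kQ/I$ is obtained by imposing $s = s'$ whenever $a$ is an arrow and $as$, $as'$ are unit cycles.
Distinct paths $p,q \in A$ are a \textit{non-cancellative pair} if $pr = qr \neq 0$ or $rp = rq \neq 0$ for some path $r$, and $A$ is \textit{cancellative} if it has no such pair.
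A \textit{perfect matching} is a set $x$ of arrows meeting every unit cycle exactly once.
It is \textit{simple} if some cycle in $Q \setminus x$ visits all the vertices.

Set $n := |Q_0|$.
Any set $\mathcal{X}$ of perfect matchings determines an algebra homomorphism
\begin{equation} \label{hom}
kQ \to M_n(k[\mathcal{X}]), \qquad e_i \mapsto e_{ii}, \qquad a \mapsto e_{\hd(a),\tl(a)} \prod_{x \in \mathcal{X}:\, x \ni a} x.
\end{equation}
We call it $\eta$ when $\mathcal{X}$ is the set $\mathcal{P}$ of all perfect matchings, and $\tau$ when $\mathcal{X}$ is the set $\mathcal{S}$ of simple matchings.
A bar over such a map denotes its $(j,i)$ entry on $e_jkQe_i$.
The \textit{ghor algebra} of $Q$ is $\Lambda := kQ/\ker \eta$.

Beil studies $\Lambda$ by means of a \textit{cyclic contraction} $\psi: A \to A'$.
This contracts arrows of $Q$ so as to produce a cancellative dimer algebra $A' = kQ'/I'$, while preserving the algebra generated by the monomials of cycles (Definition \ref{cyclic}).
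One exists whenever $Q$ is nondegenerate, meaning that every arrow lies in a perfect matching \cite[Theorem 1.1]{B1}.
Our purpose is to give a short proof of the main theorem of \cite{B}.

\begin{Theorem} \label{main} (Theorems \ref{relations} and \ref{modules}.)
Let $Q$ be a dimer quiver on a torus, with a cyclic contraction $\psi: A \to A'$.
Denote by $\mathcal{P}_0$ the set of $x \in \mathcal{P}$ such that $\psi(x)$ is a simple matching of $Q'$.
Set $B := k[\mathcal{P}_0]$, and let $\tau_{\psi}: kQ \to M_n(B)$ be the map (\ref{hom}) for $\mathcal{X} = \mathcal{P}_0$.
\begin{enumerate}
 \item We have
 $$\Lambda = kQ/\ker \tau_{\psi} \cong A/\left\langle p-q \ | \ p,q \text{ is a non-cancellative pair} \right\rangle.$$
 \item Every simple $\Lambda$-module of maximal $k$-dimension is isomorphic to $(B/\mathfrak{b})^n$ for some $\mathfrak{b} \in \operatorname{Max} B$, with $\Lambda$ acting through $\tau_{\psi}$.
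 \item The ghor algebra $\Lambda'$ of $Q'$ equals $A'$, and
 $$Z(\Lambda) \cong k\left[ \cap_{i \in Q_0} \bar{\tau}_{\psi}(e_i \Lambda e_i) \right] \subseteq k\left[ \cup_{i \in Q_0} \bar{\tau}_{\psi}(e_i \Lambda e_i) \right] \cong Z(\Lambda').$$
\end{enumerate}
\end{Theorem}

In \cite[Theorem 1.1]{B}, $Q$ is assumed nondegenerate, and in (2) $k$ is assumed uncountable.
We will not need either hypothesis.

The difficulty lies in one fact about cancellative dimer quivers: at every vertex, every homology class is represented by a cycle that avoids a simple matching (Theorem \ref{matching}).
We prove it by treating the covering quiver as a metric space, in three steps.
\begin{itemize}
 \item Every minimal path can be prolonged indefinitely.
 \item Prolonging a minimal path at a vertex $y$ that maximizes the distance from $y$ to $y+u$ shows that this distance is a function $f(u)$ of $u \in \ZZ^2$ alone.
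 \item Suitable linear forms supporting $f$ yield simple matchings.
\end{itemize}
Theorem \ref{main} then follows from a rank count and a direct summand argument.
The only outside results we use are the Nullstellensatz and elementary topology of surfaces.
Earlier proofs, and the sources of the ideas used here, are discussed in Remarks \ref{earlier} and \ref{sources}.

\section{Preliminaries}

Paths are composed from right to left, and modules are left modules.
A \textit{cycle} is any closed path, possibly trivial.
It is \textit{embedded} if it is nontrivial and repeats no vertex before closing up.
A \textit{walk} may also traverse arrows backwards.
Homotopies fix endpoints.
We write $Q^+ \subset \RR^2$ for the universal cover of $Q$, on which $\ZZ^2 = H_1(T^2)$ acts by translation.
The \textit{class} of a cycle is its homology class in $\ZZ^2$.

\subsection{Flips}

Each arrow $a$ borders two faces, and so has two \textit{complements}, the paths $s$ for which $as$ is a unit cycle.
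Since $Q^+$ is connected and complements reverse arrows, any vertex of $Q^+$ can be reached from any other by a path.
In particular, every class is represented by a cycle at every vertex of $Q$.

A \textit{flip} of a path replaces a subpath that is a complement of an arrow by the other complement.
The paths modulo flips form a basis of $A$.
Flips are homotopies, and so lift to $Q^+$.
Since complements are nontrivial, a nontrivial path never equals a vertex in $A$.

The following is standard; see \cite[Section 4]{MR} and \cite[Section 2]{D}.

\begin{Lemma} \label{homotopy} \
\begin{enumerate}
 \item All unit cycles at a vertex $i$ define the same element $\sigma_i \in A$, and $\sigma := \sum_i \sigma_i$ is central.
 \item Every walk defines an element of $A[\sigma^{-1}]$.
 Two walks with the same endpoints are homotopic if and only if these elements differ by an integer power of $\sigma$.
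\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Unit cycles read from consecutive corners at $i$ share their first or last arrow, and so differ by a flip.
If $s$ is a complement of $a$, then $\sigma a = asa = a \sigma$.

(2) Interpret $a^{-1}$ as $s\sigma^{-1}$, so that $a^{-1}a = e_{\tl(a)}$ and $aa^{-1} = e_{\hd(a)}$.
Up to backtracking, a null-homotopic closed walk is a product of conjugates of unit cycles and their inverses, hence is a power of $\sigma$.
Conversely, suppose two walks differ by a power of $\sigma$.
Clearing denominators gives two paths, homotopic to the respective walks, that are related by flips.
\end{proof}

\subsection{Weights}

\begin{Definition}
A \textit{weight} is a function $w: Q_1 \to \ZZ$ that sums to $1$ along every unit cycle.
We extend $w$ additively to paths in $Q$ and $Q^+$.
Once $w$ is fixed, the \textit{degree} of a cycle $c$ of class $u$ is
$$\deg c := (u, w(c)) \in \ZZ^3.$$
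\end{Definition}

Flips preserve weights.
We identify a perfect matching with its indicator function, so the perfect matchings are exactly the nonnegative weights.
The map (\ref{hom}) sends a path $p$ to a matrix unit times the monomial with \textit{exponent vector} $(x(p))_{x \in \mathcal{X}}$.

\begin{Lemma} \label{weights}
Suppose $Q$ has a weight $w$.
\begin{enumerate}
 \item If $p,q$ are homotopic paths and $w(p) = w(q)$, then $p\sigma^m = q\sigma^m$ in $A$ for some $m \geq 0$.
 \item For each weight $w'$ there is a linear form $\xi: \ZZ^2 \to \ZZ$ such that $w'(c) = w(c) - \xi(u)$ for every cycle $c$, where $u$ is the class of $c$.
 Every linear form arises in this way.
 \item For each set $\mathcal{X}$ of perfect matchings, there is a linear map $\lambda_{\mathcal{X}}: \ZZ^3 \to \ZZ^{\mathcal{X}}$ that sends the degree of each cycle to its exponent vector.
\end{enumerate}
\end{Lemma}

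\begin{proof}
(1) By Lemma \ref{homotopy}, $p\sigma^m = q \sigma^{m'}$ in $A$ for some $m,m' \geq 0$.
Comparing weights gives $m = m'$.

(2) A function $w'$ is a weight exactly when $w - w'$ is a cellular $1$-cocycle, and $H^1(T^2, \ZZ) = \operatorname{Hom}(\ZZ^2,\ZZ)$.

(3) Apply Claim (2) to each $x \in \mathcal{X}$.
\end{proof}

\section{Cyclic contractions}

We recall the definitions of \cite[Section 3]{B}.

\begin{Definition} \label{cyclic}
Let $Q'$ be obtained from $Q$ by contracting a set of arrows, and let $\psi: kQ \to kQ'$ be the linear map that deletes the contracted arrows from each path.
Suppose $Q'$ is again a dimer quiver on the torus, its unit cycles being the nontrivial images of those of $Q$.
If $\psi(I) \subseteq I'$, then the induced map $\psi: A \to A'$ is a \textit{contraction}.
It is \textit{cyclic} if $A'$ is cancellative and
\begin{equation} \label{S}
S := k\left[ \cup_{i \in Q_0} \bar{\tau}\psi(e_iAe_i) \right] = k\left[ \cup_{i \in Q'_0} \bar{\tau}(e_iA'e_i) \right].
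\end{equation}
Here $\tau$ is defined using the set $\mathcal{S}'$ of simple matchings of $Q'$.
\end{Definition}

\begin{Lemma} \label{pullback}
Let $\psi$ be a contraction.
Every perfect matching of $Q'$, viewed as a subset of $Q_1$, is a perfect matching of $Q$.
Consequently $\mathcal{P}_0 = \mathcal{S}'$ and $\bar{\tau}_{\psi} = \bar{\tau}\psi$.
\end{Lemma}

\begin{proof}
Let $y$ be a perfect matching of $Q'$.
If $s,s'$ are the complements of an arrow of $Q$, then $\psi(s) = \psi(s')$ in $A'$, so $y(s) = y(s')$.
Thus $y$ takes the same value on the boundaries of adjacent faces of $Q$, and hence on all unit cycles.
This value is $1$, since some unit cycle of $Q$ maps to a unit cycle of $Q'$.
Finally, if $x \in \mathcal{P}$ and $\psi(x) = y$, then $y \subseteq x$, and so $x = y$.
\end{proof}

\section{Cycle structure}

In this section $A = kQ/I$ is cancellative.
Thus paths that are equal in $A[\sigma^{-1}]$ are already equal in $A$.

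\begin{Lemma} \label{positive} \
\begin{enumerate}
 \item A nontrivial null-homotopic cycle at $i$ equals $\sigma_i^m$ for some $m \geq 1$.
 \item $Q$ has a weight.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Such a cycle $c$ equals $\sigma^m e_i$ in $A[\sigma^{-1}]$ for some $m \in \ZZ$, by Lemma \ref{homotopy}.
If $m \leq 0$, then the nontrivial path $c\sigma_i^{-m}$ equals $e_i$ in $A$, which is impossible.

(2) Fix a vertex $i$, and let $G \subset e_iA[\sigma^{-1}]e_i$ be the group of closed walks at $i$.
By Lemma \ref{homotopy}, $G$ is a central extension of $\ZZ^2$ by $\langle \sigma_i \rangle$.
Moreover $\sigma_i$ has infinite order, since no nontrivial path equals $e_i$.

We claim that $G$ is abelian.
Choose cycles $p,q,p',q'$ at $i$ of classes $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, and write
$$pp' = \sigma_i^{\alpha}, \qquad qq' = \sigma_i^{\beta}, \qquad pq = qp\,\sigma_i^{\gamma}.$$
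Then for $N \geq 1$,
$$p^Nq^N{p'}^N{q'}^N = \sigma_i^{(\alpha + \beta)N + \gamma N^2} \quad \text{ and } \quad q^Np^N{q'}^N{p'}^N = \sigma_i^{(\alpha + \beta)N - \gamma N^2}.$$
By Claim (1), both exponents are positive for all $N$.
Therefore $\gamma = 0$.

It follows that $G$ is free abelian on $p,q,\sigma_i$, so there is a homomorphism $\phi: G \to \ZZ$ with $\phi(\sigma_i) = 1$.
Choose a path $r_j$ from $i$ to each vertex $j$.
Then $a \mapsto \phi(r_{\hd(a)}^{-1} \, a \, r_{\tl(a)})$ is a weight.
\end{proof}

Fix a weight $w$.
Lemmas \ref{positive}.1 and \ref{weights}.1 give the two properties of $Q$ on which the rest of the section depends:
\begin{enumerate}
 \item[(P)] Every nontrivial cycle in $Q^+$ has positive weight.
 \item[(F)] Paths in $Q^+$ with the same endpoints and the same weight are related by a sequence of flips.
\end{enumerate}

\begin{Notation}
For $i,j \in Q_0^+$, let $d(i,j)$ be the least weight of a path from $i$ to $j$.
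The minimum exists by (P), since all such paths can be closed up by one fixed return path.
A path attaining it is \textit{minimal}.
Subpaths of minimal paths are minimal.
The function $d$ is invariant under $\ZZ^2$ and satisfies the triangle inequality, though it may be asymmetric and take negative values.
\end{Notation}

\begin{Lemma} \label{prolong}
If $p$ is a minimal path in $Q^+$, then there are arbitrarily long paths $q$ such that $qp$ is minimal.
\end{Lemma}

\begin{proof}
Let $p$ run from $i$ to $j$.
Let $E$ be the set of vertices $y$ such that some minimal path from $i$ to $y$ passes through $j$.
Such a path stays minimal if its portion up to $j$ is replaced by $p$.
Since $Q^+$ is locally finite, it is enough to show that $E$ is infinite.

Choose a face $F$ of $Q^+$ with $j$ on its boundary, and a point $o$ inside $F$.
Let $\theta(r)$ be the signed angle about $o$ swept out by a path $r$.
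Then $\theta$ vanishes on the boundary of every face other than $F$.
If a complement $s$ of an arrow $a$ misses $j$, then so does the unit cycle $as$, and so
\begin{equation} \label{angle}
\theta(s) = -\theta(a).
\end{equation}

(i) Let $y \notin E$.
The minimal paths from $i$ to $y$ all miss $j$, and by (F) any two are joined by flips through minimal paths.
These flips preserve $\theta$ by (\ref{angle}).
Thus all minimal paths from $i$ to $y$ sweep out the same angle $\Theta(y)$.

(ii) Let $a$ be an arrow from $y$ to $z$, with $y,z \notin E$.
We claim that
$$\theta(a) = \Theta(z) - \Theta(y).$$
Let $s$ be a complement of $a$, and let $p_y$, $p_z$ be minimal paths from $i$ to $y$, $z$.
The nonnegative integers
$$w(ap_y) - w(p_z) \quad \text{ and } \quad w(sp_z) - w(p_y)$$
have sum $w(as) = 1$, so one of $ap_y$, $sp_z$ is minimal.
In the first case the claim is immediate.
In the second case $s$ misses $j$ since $y \notin E$, and the claim follows from (\ref{angle}).

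(iii) Suppose $E$ is finite.
Let $\Omega$ be the sum of the faces whose boundaries meet $E$, all oriented counterclockwise.
An arrow with an endpoint in $E$ has both of its faces in $\Omega$, and so cancels in the $1$-cycle $\partial \Omega$.
Hence $\theta(\partial \Omega) = 0$ by (ii).
But $j \in E$, so $F$ occurs in $\Omega$ and $\theta(\partial \Omega) = 2\pi$, a contradiction.
\end{proof}

The next proposition is the maximum principle.

\begin{Proposition} \label{maximum}
If $u \in \ZZ^2$ is primitive, then $D(y) := d(y,y+u)$ is independent of $y \in Q_0^+$.
\end{Proposition}

\begin{proof}
Since $D$ is periodic, it is a function on $Q_0$.
Let $\mu$ and $M$ be its minimum and maximum, and suppose $\mu < M$.
Let $\ell$ be a cycle in $Q$ of class $u$ and weight $\mu$.
Rotating $\ell$ shows that $D = \mu$ at each of its vertices.

Choose $z \in Q_0^+$ with $D(z) = M$, and a minimal path $p$ from $z-u$ to $z$.
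Let $q$ be any path for which $qp$ is minimal.

(i) We first claim that $D(y) = M$ at every vertex $y$ of $q$.
By the minimality of $qp$ and translation invariance,
\begin{equation} \label{shift}
d(z-u,y) = M + d(z,y) = M + d(z-u,y-u).
\end{equation}
The triangle inequality gives $d(z-u,y) \leq d(z-u,y-u) + D(y)$.
Thus $D(y) \geq M$, as claimed.
In particular, the image of $q$ in $Q$ is disjoint from $\ell$.

(ii) Let $c$ be a subpath of $q$, with tail $y$, whose image in $Q$ is an embedded cycle.
We claim that this cycle has class $u$ and weight $M$.
It is disjoint from $\ell$, so its class is a multiple of $u$.
A simple closed curve on the torus has zero or primitive class, so the class is $0$, $u$, or $-u$.

The class $0$ is excluded by (P), since $c$ is minimal.
If the class were $-u$, then the minimality of $qp$ would give
$$d(z-u,y-u) = d(z-u,y) + w(c),$$
and so $w(c) + M = 0$ by (\ref{shift}).
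But $w(c) + M$ is the weight of the cycle formed from $c$ and a minimal path from $y-u$ to $y$, contrary to (P).
Therefore the class is $u$, and $w(c) = D(y) = M$.

(iii) Fix a null-homotopic cycle $r$ in $Q$ that is based at the image of $z$ and meets $\ell$, and fix $N > w(r)$.
By Lemma \ref{prolong}, we may take $q$ of length at least $N|Q_0|$.
The image of $q$ then contains $N$ non-overlapping subpaths that are embedded cycles, each of class $u$ and weight $M$ by (ii).
Delete them, and precede the remaining path by $r$ with $N$ turns around $\ell$ inserted.
The result lifts to a path with the same endpoints as $q$, of weight
$$w(q) + w(r) - N(M - \mu) < w(q).$$
This contradicts the minimality of $q$.
\end{proof}

\begin{Lemma} \label{norm}
For every $u \in \ZZ^2$, the integer $f(u) := d(y,y+u)$ is independent of $y$.
For all $u,v \in \ZZ^2$ and $m \geq 0$,
$$f(u+v) \leq f(u) + f(v) \quad \text{ and } \quad f(mu) = mf(u).$$
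\end{Lemma}

\begin{proof}
Let $u$ be primitive.
Then $f(u)$ and $f(-u)$ are defined by Proposition \ref{maximum}, and $f(-u) \geq -f(u)$ by (P).
A cycle of class $mu$ lifts to a cycle on the cylinder $\RR^2/\ZZ u$, where it decomposes into embedded cycles.
Each of these has class $\varepsilon u$ with $\varepsilon \in \{0,1,-1\}$, and hence has weight at least $\varepsilon f(u)$.
The numbers $\varepsilon$ sum to $m$, so $d(y,y+mu) \geq mf(u)$.
The reverse inequality, and then subadditivity, follow from the triangle inequality.
\end{proof}

\begin{Theorem} \label{matching}
For each $u \in \ZZ^2$ there is a simple matching $x$ such that $x(c) = 0$ for every cycle $c$ of degree $(u,f(u))$.
\end{Theorem}

\begin{proof}
By Lemma \ref{norm} such cycles exist at every vertex, and by Lemmas \ref{norm} and \ref{weights}.3 we may assume that $u$ is primitive.

(i) We first find a basis $u,v$ of $\ZZ^2$ and a linear form $\xi: \ZZ^2 \to \ZZ$ such that $\xi \leq f$, with equality at $u$ and $v$.
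Complete $u$ to any basis $u,v$.
By Lemma \ref{norm}, the integers
$$f(v + mu) - mf(u), \qquad m \geq 0,$$
are nonincreasing and bounded below by $-f(-v)$, so two consecutive ones agree.
After adding a multiple of $u$ to $v$, we thus have $f(u+v) = f(u) + f(v)$.

Let $\xi$ be the linear form that agrees with $f$ at $u$ and $v$.
Then $f \leq \xi$ on $\NN u + \NN v$.
Given $t \in \ZZ^2$, choose $m \geq 0$ so large that $t' := m(u+v) - t$ lies in $\NN u + \NN v$.
Then
$$\xi(t) + \xi(t') = mf(u+v) = f(t+t') \leq f(t) + \xi(t').$$
Therefore $\xi(t) \leq f(t)$.

(ii) Let $w'$ be a weight corresponding to $\xi$ in Lemma \ref{weights}.2.
By (i), $w'$ is nonnegative on all cycles in $Q$, and vanishes on those of degree $(u,f(u))$ or $(v,f(v))$.
In particular, there is a least value $\delta(j)$ of $w'$ on the paths in $Q$ from a fixed vertex to $j$.
Set
$$x(a) := \delta(\tl(a)) + w'(a) - \delta(\hd(a)) \geq 0.$$
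Then $x$ agrees with $w'$ on cycles.
Hence $x$ is a nonnegative weight, that is, a perfect matching.

(iii) Given vertices $i,j$, choose a cycle at $i$ of degree $(u,f(u))$ and a cycle at $j$ of degree $(v,f(v))$.
Both avoid $x$.
Their intersection number is $\pm 1$, so they share a vertex.
Therefore $Q \setminus x$ is strongly connected, and $x$ is simple.
\end{proof}

\begin{Corollary} \label{lattice}
The map $\lambda_{\mathcal{S}}: \ZZ^3 \to \ZZ^{\mathcal{S}}$ is injective.
Let $L$ be its image.
For every vertex $i$, the set of exponent vectors of the cycles at $i$ is $L \cap \NN^{\mathcal{S}}$, and this set generates $L$.
\end{Corollary}

\begin{proof}
Suppose $\lambda_{\mathcal{S}}(u,m) \in \NN^{\mathcal{S}}$.
Choose a cycle $c$ at $i$ of degree $(u,f(u))$, and $x \in \mathcal{S}$ as in Theorem \ref{matching}.
Since $\deg \sigma_i = (0,1)$ and $x(\sigma_i) = 1$, the $x$-coordinate of $\lambda_{\mathcal{S}}(u,m)$ is $m - f(u)$.
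Thus $m \geq f(u)$, and $c\sigma_i^{m - f(u)}$ is a cycle at $i$ of degree $(u,m)$.
Conversely, exponent vectors of cycles lie in $L \cap \NN^{\mathcal{S}}$.
They generate $L$ because the degrees of cycles generate $\ZZ^3$.

If $\lambda_{\mathcal{S}}(u,m) = 0$, then we obtain cycles at $i$ of degrees $(u,m)$ and $(-u,-m)$.
Their product is null-homotopic of weight $0$, and so is trivial by (P).
Therefore $(u,m) = 0$.
\end{proof}

\begin{Remark} \label{earlier}
The statements of Theorem \ref{matching} and Corollary \ref{lattice} are known, and two routes to them are in the literature.
The first passes from cancellativity to a condition on zigzag paths, and then to R-charges and to paths avoiding corner matchings \cite{Bo}, \cite{Br}; corner matchings are then shown to be simple \cite{IU}.
The second is that of \cite[Section 4]{B}, where simple matchings are read off from a partition of $Q$ into columns and pillars.
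Proposition \ref{maximum} takes the place of both constructions.
\end{Remark}

\begin{Remark} \label{sources}
The property in Lemma \ref{prolong} is essentially the second consistency condition of Mozgovoy and Reineke \cite{MR}.
Davison showed that this condition is redundant \cite{D}, and our proof of the lemma is a variant of his winding argument.
Proposition \ref{maximum} is modeled on the classical use of the maximum of a displacement function on a space without conjugate points; see \cite{Bu}, \cite{CS}.
Steps (ii) and (iii) of its proof are needed here because minimal paths may branch.
The cutting argument in Lemma \ref{norm} is of the kind used by Hedlund for geodesics on a torus \cite{H}.
Step (i) of Theorem \ref{matching} is a planar version of Thurston's lemma on integer-valued norms (compare \cite{dlS}), and step (ii) is the usual construction of a shortest path potential.
\end{Remark}

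\section{Proof of main theorem}

We now let $A = kQ/I$ be any dimer algebra with a cyclic contraction $\psi: A \to A'$, and write $\bar{p} := \bar{\tau}_{\psi}(p)$.
We identify $\mathcal{P}_0$ with $\mathcal{S}'$ by Lemma \ref{pullback}.
By Corollary \ref{lattice} for $Q'$, there is a lattice $L \subseteq \ZZ^{\mathcal{P}_0}$ of rank $3$, generated by its nonnegative vectors, such that
\begin{equation} \label{toric}
S = k\left[ L \cap \NN^{\mathcal{P}_0} \right] = \bar{\tau}(e_iA'e_i) \quad \text{ for all } i \in Q'_0.
\end{equation}
By (\ref{S}), $S$ is also generated by the monomials $\bar{c}$ of the cycles $c$ in $Q$.

\begin{Theorem} \label{relations}
Let $J \subset kQ$ be the ideal generated by $I$ and the differences $p - q$ of non-cancellative pairs.
Then
$$J = \ker \eta = \ker \tau_{\psi}.$$
\end{Theorem}

\begin{proof}
Flips preserve every perfect matching, so $I \subseteq \ker \eta$.
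If $p,q$ is a non-cancellative pair, then $p$ and $q$ have the same endpoints, and $x(p) + x(r) = x(q) + x(r)$ for some path $r$ and all $x \in \mathcal{P}$.
Thus $J \subseteq \ker \eta$.
Setting the variables outside $\mathcal{P}_0$ equal to $1$ gives $\ker \eta \subseteq \ker \tau_{\psi}$.

It remains to show that $\ker \tau_{\psi} \subseteq J$.
Since $L \neq 0$, the set $\mathcal{P}_0$ is nonempty, and we take one of its elements as the weight $w$ on $Q$.
The image of the map
$$\lambda_{\mathcal{P}_0}: \ZZ^3 \to \ZZ^{\mathcal{P}_0}$$
associated to $Q$ contains the exponent vector of every cycle of $Q$, and hence of every monomial in $S$.
It therefore contains $L$, which has rank $3$.
Consequently $\lambda_{\mathcal{P}_0}$ is injective.

Now $\tau_{\psi}$ sends paths to monomial multiples of matrix units.
So its kernel is spanned by differences $p-q$ of paths with the same endpoints and with $\bar{p} = \bar{q}$.
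Given such a pair, choose a path $r$ from $\hd(p)$ to $\tl(p)$.
The cycles $rp$ and $rq$ have the same exponent vector, and hence the same degree.
Thus $p$ and $q$ are homotopic and have the same weight.
By Lemma \ref{weights}.1, $p\sigma^m = q\sigma^m$ in $A$ for some $m \geq 0$.
So $p$ and $q$ are either equal in $A$ or a non-cancellative pair, and in both cases $p - q \in J$.
\end{proof}

This proves Theorem \ref{main}.1.
Applying it to the identity contraction of $A'$ shows that $\Lambda' = A'$, and that $\tau$ is injective on $A'$.
From now on we view $\Lambda$ and $\Lambda'$ as matrix algebras over $B$, and set
$$S_i := \bar{\tau}_{\psi}(e_i \Lambda e_i) \cong e_i \Lambda e_i \quad \text{ for } i \in Q_0.$$

\begin{Theorem} \label{modules} \
\begin{enumerate}
 \item The maximal dimension of a simple $\Lambda$-module is $n$.
 Every simple $\Lambda$-module of dimension $n$ is isomorphic to $(B/\mathfrak{b})^n$ for some $\mathfrak{b} \in \operatorname{Max}B$.
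 \item $Z(\Lambda) \cong \cap_{i \in Q_0} S_i \subseteq k[\cup_{i \in Q_0} S_i] = S \cong Z(\Lambda')$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1.i) Let $V$ be a simple $\Lambda$-module.
We first claim that $\dim e_iV \leq 1$ for each $i$.
If $e_iV \neq 0$, then it is a simple module over the commutative ring $S_i$, and so is isomorphic to a residue field $K$ of $S_i$.
The monomials of $S_i$ with nonzero image in $K$ generate a group $H$ of Laurent monomials.
Since $S_i$ is spanned by monomials, $K$ is a quotient of $k[H]$.
But $H$ is a subgroup of $\ZZ^{\mathcal{P}_0}$, and so is finitely generated.
Therefore $K = k$ by the Nullstellensatz.

Thus $\dim V \leq n$.
The bound is attained: setting all variables of $B$ equal to $1$ gives a module on which every arrow acts by $1$, and this module is simple since $Q$ is strongly connected.

(1.ii) Suppose $\dim V = n$, so that each $e_iV$ is a line.
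Each element $g \in S_i$ acts on $e_iV$ by a scalar $\rho_i(g)$.
For a cycle $c$ at $i$, write $\rho(c) := \rho_i(\bar{c})$.
We claim that there is an algebra homomorphism $\chi: S \to k$ with $\chi(\bar{c}) = \rho(c)$ for all cycles $c$.

Since $V$ is simple, any two vertices are joined by a path that acts nontrivially.
So there is a cycle $c_0$ through all the vertices, based at $i$ say, with $\rho(c_0) \neq 0$.
Any cycles $c_1, \ldots, c_m$ can be inserted into $c_0$.
The result is a cycle at $i$ with monomial $\bar{c}_0\bar{c}_1 \cdots \bar{c}_m$, which acts by $\rho(c_0)\rho(c_1) \cdots \rho(c_m)$.
Hence $\bar{c}_0 S \subseteq S_i$, and the linear map
$$\chi(g) := \rho_i(\bar{c}_0 \, g)/\rho(c_0)$$
sends $\bar{c}_1 \cdots \bar{c}_m$ to $\rho(c_1) \cdots \rho(c_m)$.
This proves the claim.

(1.iii) By (\ref{toric}), the monomials of $B$ with exponent vector outside $L$ span an $S$-submodule complementary to $S$.
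Projecting onto $S$ shows that $1 \notin (\ker \chi)B$.
Choose $\mathfrak{b} \in \operatorname{Max}B$ containing $\ker \chi$, and set $V' := (B/\mathfrak{b})^n$.
The composite $S \to B/\mathfrak{b} = k$ is $\chi$, so every cycle acts by the same scalar on $V$ and $V'$.

For each vertex $j$, factor $c_0 = s_jr_j$, where $r_j$ runs from $i$ to $j$.
If $0 \neq v \in e_iV$, then the vectors $r_jv$ form a basis of $V$.
An arrow $a$ from $j$ to $l$ acts by
$$a \cdot r_jv = \frac{\rho(s_l a r_j)}{\rho(c_0)} \, r_lv,$$
as one sees by applying $s_l$ to both sides.
The coefficient involves only the action of cycles, so the same formula describes $V'$.
Therefore $V \cong V'$.

(2) A central element of $\Lambda \subseteq M_n(B)$ commutes with the vertex idempotents, and so is a diagonal matrix with entries $z_i \in S_i$.
It also commutes with each arrow $a$, so $z_{\hd(a)}\bar{a} = \bar{a}z_{\tl(a)}$.
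Since $B$ is a domain and $Q$ is connected, the $z_i$ are all equal.
Conversely, if $z \in \cap_i S_i$, then the scalar matrix $z1_n$ lies in $\Lambda$ and is central.
Thus $Z(\Lambda) \cong \cap_i S_i$.
The same argument for $\Lambda'$, together with (\ref{toric}), gives $Z(\Lambda') \cong S$.
Finally, $k[\cup_i S_i] = S$ by (\ref{S}).
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Remark}
In \cite{B}, the classification of the simple modules of dimension vector $1^{Q_0}$ is imported from \cite[Proposition 3.10 and Theorem 3.11]{B2}.
Steps (1.ii) and (1.iii) replace that input.
Step (1.i) is what removes the assumption that $k$ is uncountable.
\end{Remark}

\end{document}
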